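\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\arraystretch}{1.5}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\mathrm{fp}\!\!\int}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fT}{\mathfrak T}
\newcommand{\vS}{\mathbf v_\Sigma}
\newcommand{\vO}{\mathbf v_\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Third order transport coefficients of relativistic fluids\\
in various dimensions from Dp-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The full nonlinear stress-energy tensor of the fluid dual to Dp-branes with
$1\le p\le4$ is derived to third order in derivatives, for an arbitrary flow
on a curved world-volume. The same formula covers AdS black branes of every
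boundary dimension greater than two, so it also completes the third order
hydrodynamics of the strongly coupled $\mathcal N=4$ plasma. Eight tensor
structures suffice, and all their coefficients are found in closed form.
Eight further structures allowed by symmetry are absent, which extends the
Haack-Yarom relation to third order. The known dispersion relations and the
third order Bjorken expansion follow as special cases.
\end{abstract}

\section{Introduction}

The fluid/gravity correspondence \cite{BHMR} fixes the stress-energy tensor of
a holographic plasma at every order of the derivative expansion, but for
general flows it has been worked out only to second order. For an uncharged
fluid in $p+1$ dimensions, in the Landau frame, the expansion reads
\begin{equation}
 T_{\mu\nu}=\varepsilon u_\mu u_\nu+\mathfrak pP_{\mu\nu}
 -2\eta\sigma_{\mu\nu}-\zeta\theta P_{\mu\nu}
 +\Pi^{(2)}_{\mu\nu}+\Pi^{(3)}_{\mu\nu}+O(\partial^4).
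\end{equation}
Here $P_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. The shear, vorticity, expansion and
acceleration are defined by
$\nabla_\mu u_\nu=\sigma_{\mu\nu}+\Omega_{\mu\nu}+\theta P_{\mu\nu}/p-u_\mu a_\nu$.
The term $\Pi^{(2)}$ contains 15 transport coefficients \cite{Rom}. Candidate
terms for $\Pi^{(3)}$ were listed in \cite{GK,Diles}, and the shorter of these
lists has 58 entries, or 19 for a conformal fluid.

Earlier holographic results fall into two groups. For conformal fluids,
$\Pi^{(2)}$ is known in every dimension \cite{BHMR,BRSSS,HY1,BLMMS}. Beyond it
there are results for linearized flows \cite{BL,GK,Diles,Ghosh,He}, for Bjorken
flow \cite{BHS,HJW}, for algebraically special solutions in AdS$_4$ \cite{dFR}
and for a large number of dimensions \cite{EST,HKM}. The work closest to ours
is that of Grozdanov and Kaplis \cite{GK}, who determined five linear
combinations of the third order coefficients of the $\mathcal N=4$ plasma.
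Cubic interactions of hydrodynamic modes were recently computed in \cite{ACV}
and matched to second order hydrodynamics.

For nonconformal fluids, Kanitscheider and Skenderis \cite{KS} related Dp-brane
hydrodynamics to conformal hydrodynamics in a higher, possibly fractional,
dimension. Kleinert and Probst \cite{KP} applied this to the Chamblin-Reall
background. Wu \cite{Wu} calculated the seven dynamical second order
coefficients of Dp-branes directly. That calculation has since been extended to
compactified and smeared branes and to external sources \cite{later}, always at
second order.

In this paper we obtain the whole of $\Pi^{(3)}$, with no assumption of
symmetry, small amplitude or flat world-volume. To our knowledge this has not
been done before for either group of fluids. The result is \eqref{main}
together with Table~\ref{tab}. The calculation is short because we use comoving
coordinates in the Weyl frame of constant energy density. The third order
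tensor equation can then be integrated using only the second order metric.

Section~\ref{sec:red} sets up the bulk equations. Sections~\ref{sec:1} and
\ref{sec:2} rederive, in our frame, the known first and second order solutions
of \cite{BLMMS}. The new calculation is in Section~\ref{sec:3}.
Section~\ref{sec:res} states the result, gives relations among the coefficients
and compares with the literature. Section~\ref{sec:sum} is a summary, and
Appendix~\ref{app} derives the bulk Ricci tensor.

\section{Dimensional reduction and equations of motion}\label{sec:red}

\subsection{From Dp-branes to AdS}

We use the following result of \cite[Section 2]{KS}. Put
\begin{equation}
 D=\frac{2(7-p)}{5-p},\qquad n=D-1=\frac{9-p}{5-p}=\frac1{c_s^2}.
\end{equation}
The $(p+2)$-dimensional Einstein-scalar theory of the Dp-brane is the reduction
of $(D+1)$-dimensional gravity, $R_{MN}=-Dg_{MN}$, on a flat torus of dimension
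$n-p$ with one warp factor, continued in $D$. Its stress-energy tensor is the
world-volume block of the $D$-dimensional conformal one, up to normalization.
A constant gauge coupling corresponds to a boundary torus of constant size.
For $p=1,2,3,4$ one has $D=3,\frac{10}3,4,6$.

We therefore calculate in $D+1$ dimensions. Every two-index tensor $X$ consists
of a world-volume block and a multiple $x$ of the identity on the torus, and
$\tr X$ includes the term $(n-p)x$. Written in terms of the warp factor, the
reduced curvature is polynomial in $n-p$. The equations derived below for
integer $n$ thus hold for real $n$ as well.

\subsection{The comoving frame}

Normalize the energy density as $\varepsilon=nb^{-D}$, so that $b=D/(4\pi T)$.
A Weyl transformation of the $D$-dimensional boundary sets $b=1$ everywhere.
(The rescaled metric is familiar from effective actions for conformal fluids,
see e.g.\ \cite{HLR}.) The Weyl anomaly has at least four derivatives and can
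be ignored. Then $T_{\mu\nu}=nu_\mu u_\nu+P_{\mu\nu}+\Pi_{\mu\nu}$ with $\Pi$
transverse and traceless.

We use the standard threading decomposition. Label the flow lines by $x^i$,
$i=1,\dots,n$, and write the boundary metric as $-e^2+\gamma_{ij}dx^idx^j$ with
$e=-u_\mu dx^\mu$. Let $(\partial_0,\partial_i)$ be the frame dual to
$(e,dx^i)$, so that $\partial_0=u$. Then
\begin{equation}\label{comm}
 [\partial_0,\partial_i]=a_i\partial_0,\qquad
 [\partial_i,\partial_j]=2\Omega_{ij}\partial_0,\qquad
 \partial_0\gamma_{ij}=2\Sigma_{ij}+\tfrac2n\theta\gamma_{ij},
\end{equation}
where $\Sigma$ is the $D$-dimensional shear. The Jacobi identity gives
$\partial_0\Omega_{ij}=\partial_{[i}a_{j]}$. We denote by $\bar\nabla$ and
$\bar R_{ij}$ the connection and the symmetrized Ricci tensor built from
$\gamma_{ij}$ and $\partial_i$ by the usual formulas.

Two-index tensors are treated as matrices $X^i{}_j$, and $\la X\ra$ is the
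transverse, symmetric, traceless part. Note that
$\tr\Omega^2=-\Omega_{ij}\Omega^{ij}$. For symmetric $X$, the symmetric part of
$\partial_0X$ is
\begin{equation}
 \mathring X=\partial_0X+[\Sigma,X]=P(u\cdot\nabla X)P+[\Omega,X].
\end{equation}
The Gauss and Raychaudhuri equations give the boundary Ricci tensor:
\begin{align}
 \la R_{\mu\nu}\ra&=\mathring\Sigma+\theta\Sigma
   +\la\bar R-2\Omega^2-\bar\nabla a-aa\ra,\label{gauss}\\
 R&=\tr\bar R+\tr\Sigma^2-\tr\Omega^2
   +2\partial_0\theta+\tfrac Dn\theta^2-2\nabla_\mu a^\mu.\label{gauss2}
\end{align}
In this frame the conservation equations are $D\theta=-\tr(\Pi\Sigma)$ and
$Da_i=-(\bar\nabla^j+a^j)\Pi_{ij}$. Hence \emph{$\theta$ and $a_i$ are of second
order}. This is the main simplification.

\subsection{The bulk equations}

We take the gauge of \cite{BLMMS}, in which $\partial_r$ generates affinely
parametrized ingoing null geodesics:
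\begin{equation}\label{metric}
 ds^2=2e\,\big(dr-\tfrac12Ue-V_idx^i\big)+G_{ij}dx^idx^j,\qquad
 G=r^2\gamma\exp\big(\tfrac2n\psi+2h\big).
\end{equation}
Here $h$ is symmetric and traceless. With a prime for $\partial_r$, define
\begin{gather*}
 E_i=\partial_i+V_i\partial_r,\quad \alpha^\pm_i=\tfrac12(a_i\pm V_i'),\quad
 B_{ij}=\tfrac12G'_{ij}-\Omega_{ij},\quad
 Y_{ij}=E_{[i}V_{j]}-\tfrac12U\Omega_{ij},\\
 k=\tfrac12G^{-1}G',\quad q=\tfrac12G^{-1}\partial_0G,\quad
 w=G^{-1}\Omega,\quad y=G^{-1}Y,\quad \rho=\sqrt{\det G}.
\end{gather*}
Let $\hat\nabla$ and $\hat R$ be built from $G_{ij}$ and $E_i$ in the same way
as $\bar\nabla$ and $\bar R$. By Appendix~\ref{app}, the $(rr)$, $(ri)$ and
$(ij)$ Einstein equations are exactly
\begin{gather}
 (\tr k)'+\tr k^2+\tr w^2=0,\label{rr}\\
 \hat\nabla_jB_i{}^j-E_i\tr k+(\alpha^-_i)'+\alpha^-_i\tr k
   +B_i{}^jV'_j-2\Omega_{ij}\alpha^{+j}=0,\label{ri}\\
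 \big[\rho(Uk+q)\big]'+\partial_0(\rho k)
 =\rho\Big[D+2\{w,y\}
   +G^{-1}\big(\hat R-2\hat\nabla\alpha^+-2\alpha^+\alpha^+\big)\Big].\label{ij}
\end{gather}
In these three equations indices are raised with $G^{ij}$, and
$\hat\nabla\alpha^+$ is symmetrized. The fluid/gravity solution exists order by
order once $T_{\mu\nu}$ is conserved \cite{BHMR,BLMMS}. It satisfies
\eqref{rr}--\eqref{ij}, and these equations will be enough to determine $\Pi$.

At zeroth order $h=\psi=V=0$ and $U=r^2f$, where $f=1-r^{-D}$. All corrections
are regular at $r=1$. At infinity $h\to0$, $V/r^2\to0$ and $U/r^2\to1$. The
freedom $r\to r+c(x)$ is fixed by $\psi=O(r^{-2})$.

The large $r$ expansion of the metric begins with terms determined locally by
$g_{\mu\nu}$ and $u^\mu$. Among these, relative order $r^{-j}$ carries $j$
derivatives. The state enters through a term
$r^{2-D}t_{\mu\nu}dx^\mu dx^\nu$, with
$T_{\mu\nu}=Dt_{\mu\nu}-g_{\mu\nu}t^\lambda{}_\lambda$. We assume $D>3$ until
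Section~\ref{sec:D1}, so that the two kinds of terms cannot mix to third order.
The Landau frame with $b=1$ then means
\begin{equation}\label{bc}
 U\big|_{r^{2-D}}=-1,\qquad V_i\big|_{r^{2-D}}=0,\qquad
 h\big|_{r^{-D}}=\frac{\Pi}{2D}.
\end{equation}

We write $\fp X$ for the limit of $\int_1^\Lambda X\,dr$ as $\Lambda\to\infty$,
with positive powers of $\Lambda$ removed. Every integrand below is a sum of
powers $r^{n-j}$ with $j\le3$, plus a remainder $O(r^{-2})$. No logarithms
arise, since $n>2$.

\section{The first order perturbations}\label{sec:1}

Since $\theta$ and $a_i$ are of second order, $\psi$, $V$ and $U$ have no first
order sources and are not corrected. Put $\Delta=r^{n+2}f$. The traceless part
of \eqref{ij} is $(\Delta h_1'+r^n\Sigma)'=0$, and its regular solution is
\begin{equation}\label{F}
 h_1=F(r)\Sigma,\qquad \Delta F'=1-r^n,\qquad
 F=\frac1r-\frac1{Dr^D}+O(r^{-D-1}).
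\end{equation}
Note that $F'(1)=-n/D$. By \eqref{bc}, $\Pi^{(1)}=-2\Sigma$. Define
$(\vS)_i=\bar\nabla^j\Sigma_{ij}$ and $(\vO)_i=\bar\nabla^j\Omega_{ij}$. The
conservation equations become
\begin{equation}\label{NS}
 \theta=\frac2D\tr\Sigma^2+O(\partial^3),\qquad a=\frac2D\vS+O(\partial^3).
\end{equation}

\section{The second order perturbations}\label{sec:2}

\subsection{General discussion}

We first expand the symmetric traceless part of \eqref{ij}, keeping all terms
through third order. Because $h=F\Sigma+O(\partial^2)$, the commutators
$[h,h']$, $[h,\Sigma]$ and $[h,\mathring h]$ are of third order. They are
antisymmetric, and double commutators are of fourth order. Therefore
\begin{equation}
 \la k\ra=h'+O(\partial^4),\qquad \la q\ra=\Sigma+\mathring h+O(\partial^4).
\end{equation}

On the right side, $2\{w,y\}=-2r^2fw^2+O(\partial^4)$ and $\alpha^+\alpha^+$ is
negligible. In the remaining traceless terms it is enough to use
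$G=r^2(\gamma+F\partial_0\gamma)$. By \eqref{comm} and the Jacobi identity,
$[\partial_0,\partial_i]\gamma$ and $\partial_0\Omega_{ij}$ are of third order.
The replacement $\gamma\to\gamma+F\partial_0\gamma$ therefore acts on the
matrices $\bar R$ and $\Omega^2$ as $1+F\partial_0$, up to $O(\partial^4)$.

Finally, the term $V_i\partial_r$ in $E_i$ shifts the connection by
$(V_i\delta^l_j+V_j\delta^l_i-\gamma_{ij}V^l)/r$. This adds
$(2-n)\la\bar\nabla V\ra/r$ to $\la\hat R\ra$. With
\begin{equation}
 \varrho=r^n\exp\psi,\qquad Q=\bar R-2f\Omega^2,\qquad
 \Phi=\varrho\,(Uh'+\Sigma+\mathring h),
\end{equation}
the tensor equation becomes
\begin{equation}\label{master}
 \Phi'=-r^n\big(\mathring h'+\theta h'\big)+r^{n-2}\la Q+F\mathring Q\ra
 -\big\la\bar\nabla\big[(r^{n-2}V)'+r^{n-2}a\big]\big\ra+O(\partial^4).
\end{equation}
By \eqref{bc}, the constant term of $\Phi$ at large $r$ comes only from
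$r^{n+2}h'$ and equals $-\Pi/2$. Hence
\begin{equation}\label{flux}
 -\tfrac12\Pi=\Phi(1)+\fp\Phi'.
\end{equation}
This is a nonlinear version of the radial flux argument of \cite{IL}.

\subsection{The tensor part}

At second order \eqref{master} reads
\begin{equation}\label{h2eq}
 (\Delta h_2')'=-\big[(r^nF)'+r^nF'\big]\mathring\Sigma+r^{n-2}\la Q\ra.
\end{equation}
Define
\begin{equation}
 \cE_0=\frac{\mathring\Sigma+\la\bar R-D\Omega^2\ra}{n-1},\qquad
 J(r)=\int_1^r\frac{s^{n-1}-1}{\Delta(s)}\,ds,\qquad \tau=J(\infty).
\end{equation}
From \eqref{F} we have the identity
\begin{equation}\label{id}
 -(1+r^n)F'=r^{n-2}+J'.
\end{equation}
Using it, one checks by differentiation that the regular solution of
\eqref{h2eq} is
\begin{align}
 \Delta h_2'&=\big[(1-r^n)F+J\big]\mathring\Sigma+(r^{n-1}-1)\cE_0
   +(r^{n-1}-r^{-2})\la\Omega^2\ra,\\
 h_2&=\Big(\frac{F^2}2-\int_r^\infty\frac J\Delta\Big)\mathring\Sigma
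   +(J-\tau)\cE_0-\frac{\la\Omega^2\ra}{2r^2}.\label{h2}
\end{align}
The constant term of $\Delta h_2'+r^nF\mathring\Sigma$ at infinity is the
second order contribution to \eqref{flux}:
\begin{equation}\label{Pi2}
 \tau\mathring\Sigma-\cE_0 .
\end{equation}

We need $\tau$ and the number $c_1=-2\int_1^\infty J/\Delta$. Let $\nu=2/D-1$,
and let $H_\nu=\sum_{j\ge1}[j^{-1}-(j+\nu)^{-1}]$ and
$H^{(2)}_\nu=\sum_{j\ge1}[j^{-2}-(j+\nu)^{-2}]$ be the harmonic numbers. The
Euler beta integral gives
\[
 \int_0^1(x^\nu-1)(1-x)^{s-1}dx
 =-H_\nu+\frac s2\big(H_\nu^2+H^{(2)}_\nu\big)+O(s^2).
\]
Substitute $x=r^{-D}$. For $c_1$, first integrate by parts with
$\int_r^\infty\Delta^{-1}=-\frac1D\ln f$. This gives
\begin{equation}\label{tauc1}
 \tau=-\frac{H_\nu}D=\frac12-\frac{H_{2/D}}D,\qquad
 c_1=\frac2{D^2}\int_0^1\frac{x^\nu-1}{1-x}\ln(1-x)\,dx
    =\tau^2+\frac{H^{(2)}_\nu}{D^2}.
\end{equation}

\subsection{The vector part}

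To the required order $B_i{}^j=\delta_i^j/r+F'\Sigma_i{}^j-\Omega_i{}^j/r^2$,
and $E_i(1/r)=-V_i/r^2$. Equation \eqref{ri} becomes
\begin{equation}
 V''+\frac{n-2}rV'-\frac{2(n-1)}{r^2}V=\frac nr\,a+2F'\vS-\frac2{r^2}\vO .
\end{equation}
Its solution is $V=-ra+\vO/(n-1)+r^2v(r)\vS$, where $(r^{n+2}v')'=2r^nF'$.
Multiplying the last equation by $f$ and integrating gives
\[
 \Delta v'-Dv=-\frac2r-\frac{2r^{n-1}}{n-1}.
\]
The integration constant vanishes by \eqref{bc}. Setting $r=1$ gives
$v(1)=2n/[D(n-1)]$. With \eqref{NS} we find
\begin{equation}\label{V1}
 V(1)=\frac1{n-1}\Big(\vO+\frac2D\vS\Big).
\end{equation}

\subsection{The scalar part}

Equation \eqref{rr} and the trace of \eqref{ij} are, to second order,
\begin{align}
 (r^2\psi')'&=-r^2F'^2\tr\Sigma^2-r^{-2}\tr\Omega^2,\label{psi}\\
 (U\varrho')'+2\theta(r^n)'&=nD\varrho+r^{n-2}\tr Q.\label{U}
\end{align}
The first shows that $\psi$ is a multiple of $r^{-2}$ plus $O(r^{-D-1})$.
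Together with \eqref{bc}, this implies that the second order part of
$U\varrho'$ has no constant term at infinity. At $r=1$ that part equals
$nU_2(1)$. Since $\fp r^{n-2}=-1/(n-1)$ and $\fp r^{n-2}f=-D/[2(n-1)]$,
integration of \eqref{U} gives
\begin{equation}\label{U1}
 -nU_2(1)=nD\,\fp r^n\psi+2\theta-\frac{\tr\bar R-D\tr\Omega^2}{n-1}.
\end{equation}
Next multiply \eqref{psi} by $r^nf$ and integrate by parts twice. The function
$r^nf$ vanishes at $r=1$ with slope $D$, and it obeys
$[r^2(r^nf)']'=nDr^n$. We obtain
\begin{equation}\label{psi1}
 \psi(1)+n\,\fp r^n\psi
 =-\frac{\tr\Sigma^2}D\,\fp(1-r^n)F'+\frac{\tr\Omega^2}{2(n-1)}.
\end{equation}

\section{The third order perturbations}\label{sec:3}

\subsection{Integration of the tensor equation}

The third order field $h_3$ does not enter the right side of \eqref{master}.
It also drops out of $\Phi(1)$, because $f(1)=0$. The third order contribution
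to \eqref{flux} is therefore
\begin{equation}\label{Pi3}
 \mathring I_T+\la\bar\nabla I_V\ra+I_S\,\Sigma,
\end{equation}
where
\begin{align*}
 I_T&=h_2(1)-\fp r^nh_2'+\fp r^{n-2}F\la Q\ra,\\
 I_V&=-\fp\big[(r^{n-2}V)'+r^{n-2}a\big],\\
 I_S&=\psi(1)-\frac nD\,U_2(1)-\theta\,\fp r^nF'.
\end{align*}

For $I_T$, write $r^n=1-\Delta F'$ and integrate by parts. The boundary term
$F\Delta h_2'$ vanishes at $r=1$ and has no constant term at infinity. Using
\eqref{h2eq},
\[
 -\fp r^nh_2'=h_2(1)-\fp F(\Delta h_2')'
 =h_2(1)+\mathring\Sigma\,\fp(r^nF^2)'-\fp r^{n-2}F\la Q\ra .
\]
The integrals of $Q$ cancel in $I_T$, and \eqref{h2} gives
\begin{equation}\label{IT}
 I_T=2h_2(1)-F(1)^2\mathring\Sigma
    =c_1\mathring\Sigma-2\tau\cE_0-\la\Omega^2\ra .
\end{equation}

For $I_V$, the function $r^{n-2}V$ has no constant term at infinity by
\eqref{bc}. So \eqref{V1} gives
\begin{equation}\label{IV}
 I_V=V(1)+\frac a{n-1}=\frac1{n-1}\Big(\vO+\frac4D\vS\Big).
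\end{equation}

For $I_S$, insert \eqref{U1}, \eqref{psi1} and \eqref{NS}. The two integrals of
$F'$ combine into $-\fp(1+r^n)F'$, which equals $\tau-1/(n-1)$ by \eqref{id}.
Thus
\begin{equation}\label{IS}
 I_S=\frac1D\Big(\tau-\frac1{n-1}+\frac4D\Big)\tr\Sigma^2
   +\frac{3\tr\Omega^2}{2(n-1)}-\frac{\tr\bar R}{D(n-1)}.
\end{equation}

\subsection{Return to a general Weyl frame}

We now express the answer through the Weyl covariant tensors of
\cite[Section 2.1]{BLMMS}. They are built with the connection
$\mathcal A_\mu=a_\mu-\theta u_\mu/n$:
\begin{equation}\label{defs}
\begin{aligned}
 \cE&=\Big\la\frac{R_{\mu\nu}}{n-1}+\nabla_\mu a_\nu+a_\mu a_\nu-\Omega^2\Big\ra
      -\frac\theta n\Sigma,\\
 \cR&=R+2n\nabla_\mu\mathcal A^\mu-n(n-1)\mathcal A_\mu\mathcal A^\mu,\\
 (\vS)_\mu&=P_\mu^\nu(\nabla^\lambda-na^\lambda)\Sigma_{\nu\lambda},\qquad
 (\vO)_\mu=P_\mu^\nu\big(\nabla^\lambda-(n-2)a^\lambda\big)\Omega_{\nu\lambda},\\
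 \cD X&=P(u\cdot\nabla X)P+\frac jn\,\theta X+\Omega X-X\Omega .
\end{aligned}
\end{equation}
In the last line $j=1$ for $X=\Sigma$, and $j=2$ for $X=\cD\Sigma$ or $\cE$.
The covariant gradient of either vector is
$\la(\nabla_\mu+3a_\mu)\mathbf v_\nu\ra$. In the frame $b=1$ the two vectors
agree at leading order with those of Section~\ref{sec:1}.

The second order term \eqref{Pi2} must be converted with third order accuracy.
By \eqref{gauss},
\begin{equation}\label{conv}
 \tau\mathring\Sigma-\cE_0=\tau\cD\Sigma-\cE
 -\Big(\tau-\frac1{n-1}\Big)\frac\theta n\Sigma
 +\frac{n-2}{n-1}\la\bar\nabla a\ra+O(\partial^4),
\end{equation}
with $\theta$ and $a$ given by \eqref{NS}. In \eqref{Pi3} the leading order is
enough. There we replace the ring by $\cD$ and $\cE_0$ by $\cE$, and use
\begin{equation}\label{conv2}
 \tr\bar R=\cR-\tr\Sigma^2+\tr\Omega^2,\qquad
 \la\partial_0(\Omega^2)\ra=-2\la\Sigma\Omega^2+\Omega\Sigma\Omega\ra .
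\end{equation}
The first relation is \eqref{gauss2}. The second follows from
$\partial_0\Omega^i{}_j=-2(\Sigma\Omega)^i{}_j+O(\partial^3)$. The sum of
\eqref{Pi3} and \eqref{conv} is now a combination of Weyl covariant tensors.
It therefore holds in every frame once the powers of $b$ are restored.

\subsection{The D1-brane case}\label{sec:D1}

At $D=3$ the local three-derivative term of $\Phi$, proportional to $r^{D-3}$,
is constant. It must be subtracted before $\Pi$ is read off. To this order the
local part $\Phi_{\rm loc}$ is regular at $D=3$, since it involves only the
boundary metric, $u^\mu$ and the Schouten tensor, whose pole is at $D=2$.

The expansions above show that $(\Phi-\Phi_{\rm loc})'=O(r^{-2})$ uniformly as
$D\to3$. At fixed $r$ the solutions are continuous in $D$. Hence
$-\Pi/2=\lim_{r\to\infty}(\Phi-\Phi_{\rm loc})$ is continuous at $D=3$. The
D1-brane and the AdS$_4$ black brane are obtained by setting $D=3$ in the final
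formula, which has no pole there.

\section{The third order stress-energy tensor}\label{sec:res}

\subsection{Formulation of the result}

Collecting \eqref{Pi3}--\eqref{IS}, \eqref{conv} and \eqref{conv2}, we obtain
\begin{equation}\label{main}
 \boxed{\;T_{\mu\nu}=\varepsilon\Big(u_\mu u_\nu+\frac{P_{\mu\nu}}n\Big)
 -2\eta\Big[\Sigma+b\,(\tau\cD\Sigma-\cE)
 +b^2\sum_{I=1}^8c_I\fT_I\Big]_{\mu\nu}+O(\partial^4)\;}
\end{equation}
with $\varepsilon=n\eta/b$. The tensors $\fT_I$ and the coefficients $c_I$ are
listed in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
$I$ & $\fT_I$ & $c_I$ & D1 & D2 & D3 & D4\\ \hline\hline
1 & $\cD^2\Sigma$ & $\tau^2+H^{(2)}_{2/D-1}/D^2$
  & \multicolumn{4}{c|}{see \eqref{values}}\\ \hline
2 & $\cD\cE$ & $-2\tau$ & \multicolumn{4}{c|}{see \eqref{values}}\\ \hline
3 & $\la(\nabla+3a)\vS\ra$ & $\frac{2(D-1)}{D(D-2)}$
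  & $\frac43$ & $\frac{21}{20}$ & $\frac34$ & $\frac5{12}$\\ \hline
4 & $\la(\nabla+3a)\vO\ra$ & $\frac1{D-2}$
  & $1$ & $\frac34$ & $\frac12$ & $\frac14$\\ \hline
5 & $\la\Sigma\Omega^2+\Omega\Sigma\Omega\ra$ & $2$ & 2 & 2 & 2 & 2\\ \hline
6 & $\Sigma\tr\Sigma^2$
  & $\frac{(D-2)(D-3)\tau+2}{D(D-1)(D-2)}+\frac4{D^2}$
  & $\frac79$ & $\frac{3\tau}{70}+\frac{387}{700}$
  & $\frac\tau{12}+\frac13$ & $\frac\tau{10}+\frac{23}{180}$\\ \hline
7 & $\Sigma\tr\Omega^2$ & $\frac{3D-2}{2D(D-2)}$
  & $\frac76$ & $\frac9{10}$ & $\frac58$ & $\frac13$\\ \hline
8 & $\Sigma\,\cR$ & $-\frac1{D(D-2)}$
  & $-\frac13$ & $-\frac9{40}$ & $-\frac18$ & $-\frac1{24}$\\ \hline
\end{tabular}
\caption{\label{tab}The third order terms. The D3 column is the
$\mathcal N=4$ plasma. The D1-brane has no vorticity, but its column also
describes the AdS$_4$ black brane, which does.}
\end{table}

In terms of the trigamma function $\psi_1$, the transcendental entries are
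\begin{equation}\label{values}
\begin{aligned}
 \text{D1:}\quad&\tau=\tfrac{\ln3}2-\tfrac\pi{6\sqrt3},
   &c_1&=\tau^2+\tfrac19\big[\tfrac{\pi^2}6-\psi_1(\tfrac23)\big],\\
 \text{D2:}\quad&\tau=\tfrac12-\tfrac3{10}H_{3/5},
   &c_1&=\tau^2+\tfrac9{100}\big[\tfrac{\pi^2}6-\psi_1(\tfrac35)\big],\\
 \text{D3:}\quad&\tau=\tfrac{\ln2}2,
   &c_1&=\tfrac{\ln^22}4-\tfrac{\pi^2}{48},\\
 \text{D4:}\quad&\tau=\tfrac{\ln3}4+\tfrac\pi{12\sqrt3},
   &c_1&=\tau^2+\tfrac1{36}\big[\tfrac{\pi^2}6-\psi_1(\tfrac13)\big].
\end{aligned}
\end{equation}

For an AdS$_{D+1}$ black brane, \eqref{main} is the final answer. For a
Dp-brane we evaluate it on the product of the world-volume with a constant
torus. All derivatives and curvatures in \eqref{defs} are then those of the
world-volume. With $\chi=\frac1p-\frac1n=\frac{(p-3)^2}{p(9-p)}$,
\begin{equation}\label{dict}
\begin{gathered}
 \Sigma_{\mu\nu}=\sigma_{\mu\nu}+\chi\theta P_{\mu\nu},\qquad
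 \tr\Sigma^2=\sigma_{\alpha\beta}\sigma^{\alpha\beta}+\chi\theta^2,\\
 \la X\ra_{\mu\nu}=P_\mu^\alpha P_\nu^\beta X_{(\alpha\beta)}
   -\frac1nP_{\mu\nu}P^{\alpha\beta}X_{\alpha\beta}.
\end{gathered}
\end{equation}
The last rule applies to every bracket in \eqref{defs} and Table~\ref{tab},
because their arguments have no torus components. In the geometric parameters
of \cite{Wu},
\begin{equation}
 \eta=\frac1{2\kappa_{p+2}^2}\Big(\frac{r_H}{L_p}\Big)^{\frac{9-p}2},\qquad
 b=\frac{2L_p}{5-p}\Big(\frac{L_p}{r_H}\Big)^{\frac{5-p}2}.
\end{equation}
This fixes both the tensor and the scalar viscous terms. Passing to another
basis, such as those of \cite{GK,Diles}, requires only tensor identities and
the fluid equations.

As an example take the D1-brane in flat space. Let a dot denote
$u\cdot\nabla$, let $\partial_s$ be the derivative along the unit vector
orthogonal to $u$, and let $a$ be the component of the acceleration along that
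vector. Using $\partial_sa+a^2=\dot\theta+\theta^2$, we find
\begin{align}
 \Pi^{(3)}_{\mu\nu}=-\eta b^2P_{\mu\nu}\Big[
 &(c_1-2\tau)\big(\ddot\theta+2\theta\dot\theta+\tfrac12\theta^3\big)\notag\\
 &+\tfrac23\partial_s^2\theta+\tfrac43a\,\partial_s\theta-\tfrac23a^2\theta
  -\tfrac43\theta\dot\theta-\tfrac{10}9\theta^3\Big].
\end{align}

\subsection{Relations between the transport coefficients}

The five conformal second order tensors can be chosen as $\cD\Sigma$, $\cE$,
$\la\Omega^2\ra$, $[\Omega,\Sigma]$ and $\la\Sigma^2\ra$. Only the first two
occur in \eqref{main}. Each of them separately satisfies the Haack-Yarom
relation $4\lambda_1+\lambda_2=2\eta\tau_\pi$ \cite{HY2}, so that relation
reflects the absence of the last two tensors.

The same pattern appears at third order. The eight tensors
\begin{equation}\label{absent}
\begin{gathered}
 \la\Sigma\,\cD\Sigma\ra,\quad \la\Sigma\,\cE\ra,\quad \la\Sigma^3\ra,\quad
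 \la C_{\mu\alpha\nu\beta}\Sigma^{\alpha\beta}\ra,\\
 \la\Omega\Sigma\Omega\ra,\quad [\Omega,\cD\Sigma],\quad [\Omega,\cE],\quad
 [\Omega,\Sigma^2],
\end{gathered}
\end{equation}
where $C$ is the $D$-dimensional Weyl tensor, are all Weyl covariant. None of
them has to be added to the $\fT_I$, for any $D$. In low dimensions some of
them vanish or become linearly dependent.

Table~\ref{tab} also gives two linear relations that do not depend on the
brane,
\begin{equation}\label{rel}
 c_3=2(c_4+c_8),\qquad 2c_7=3c_4+2c_8 .
\end{equation}
The only transcendental constant that is new at third order is
$H^{(2)}_{2/D-1}$.

\subsection{Test of the Kanitscheider-Skenderis map}

It was reported in \cite{Wu} that the map of \cite{KS} fails for the D2-brane,
and for the coefficients $\eta\tau_\pi^*$ and $\xi_2$ of the D4-brane. Since we
rely on this map, we repeat the test. The Ricci identity turns the definition
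of $\cE$ into
\[
 \cE=P(u\cdot\nabla\Sigma)P+\frac\theta n\Sigma+\la\Sigma^2\ra
 +\Big\la R_{\mu\alpha\nu\beta}u^\alpha u^\beta+\frac{R_{\mu\nu}}{n-1}\Big\ra .
\]
By \eqref{dict}, the world-volume block of $\la\Sigma^2\ra$ is
\begin{equation}\label{sq}
 \Big(\sigma^2-\frac Pp\tr\sigma^2\Big)+\chi P\tr\sigma^2
 +2\chi\theta\sigma+\chi\Big(\chi-\frac1n\Big)\theta^2P .
\end{equation}
In the basis of \cite[eq.~(1.1)]{Wu}, the second order part of \eqref{main}
then has
\begin{equation}
\begin{gathered}
 \tau_\pi=\tau_\Pi=b(1-\tau),\qquad \tau_\pi^*=p\chi b(1+\tau),\qquad
 \lambda_1=\tfrac12\eta b,\qquad \lambda_2=-2\eta b\tau,\\
 \xi_1=\tfrac12\chi\eta b,\qquad \xi_2=2\chi\eta b\,(\chi-\tau/n),
\end{gathered}
\end{equation}
with $\zeta=2\chi\eta$. All seven agree with the direct calculation in
\cite{Wu}, for every $p$.

The reported mismatch has two causes. The last two terms of \eqref{sq} were
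omitted there, and the D2-brane was compared with $D=5$ instead of
$D=\frac{10}3$. In the same basis the remaining coefficients are
$\kappa=2\eta b/(D-2)$, $\kappa^*=(4-D)\kappa/2$, $\xi_5=\chi\kappa$,
$\xi_6=n\chi\kappa$ and $\lambda_{3,4}=\xi_{3,4}=0$, in line with
\cite{KS,KP}.

\subsection{Dispersion relations}

Linearize about a static fluid in flat space with $b=1$, taking perturbations
proportional to $\exp(-i\omega t+ikx)$. Then $\cD\Sigma=\cE=-i\omega\Sigma$.
The transverse mode has $\fT_4=-\fT_3=\frac12k^2\Sigma$. The longitudinal mode
has $\fT_3=-\frac{n-1}nk^2\Sigma$ and $\fT_4=0$. Thus $\Pi=-2Z\Sigma$, with
\[
 Z_{T,L}=1+i\omega(1-\tau)-(c_1-2\tau)\omega^2-z_{T,L}k^2,\qquad
 z_T=\frac1{2D},\quad z_L=\frac2D .
\]
Put $\Gamma=2(n-1)/(nD)$. Conservation gives $iD\omega=k^2Z_T$ and
$\omega^2=k^2/n-i\Gamma\omega k^2Z_L$. Through order $k^4$ the solutions are
\begin{align}
 \omega_T&=-\frac{ik^2}D-\frac{iH_{2/D}}{D^3}k^4,\\
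 \omega_L&=\pm\frac k{\sqrt n}\Big[1+\frac\Gamma8(4-4\tau-n\Gamma)k^2\Big]
 -\frac{i\Gamma k^2}2
 \Big[1+\Big(\Gamma(1-\tau)-\frac{c_1-2\tau}n-\frac2D\Big)k^2\Big].
\end{align}
These $k^4$ terms replace those of \cite{Wu}, which were computed from the
second order tensor alone.

For $D=4$ the two $k^4$ coefficients are
\[
 -\frac{i(1-\ln2)}{32},\qquad
 -\frac{i(\pi^2-24+24\ln2-12\ln^22)}{864},
\]
as found in \cite{BL,GK}. At large $D$ we have
$H_{2/D}/D=\frac{\pi^2}{3D^2}-\frac{4\zeta(3)}{D^3}+\frac{4\pi^4}{45D^4}+\dots$,
which reproduces the $k^4$ term of \cite[eq.~(4.23)]{EST}.

\subsection{Bjorken flow}

Boost invariant flow tests the nonlinear terms. Let $t$ be the proper time,
$W=t/b$ and $m=(n-1)/n$. Then $\theta=1/t$, while $a$, $\Omega$ and $\vS$
vanish. The definitions \eqref{defs} give
\[
 \cD\Sigma=-\frac mt\Sigma,\quad \cE=-\frac\Sigma{nt},\quad
 \cD^2\Sigma=\frac{2m^2}{t^2}\Sigma,\quad \cD\cE=\frac{2m}{nt^2}\Sigma,\quad
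 \tr\Sigma^2=\cR=\frac m{t^2}.
\]
For every Dp-brane, energy conservation becomes
\begin{equation}
 \frac{d\ln W}{d\ln t}=m+\frac{2m}{nD}\Big[\frac1W+\frac{1/n-m\tau}{W^2}
 +\frac{m\,(2mc_1-4\tau/n+c_6+c_8)}{W^3}\Big]+O(W^{-4}).
\end{equation}
For $D=4$, where $W=\pi Tt$, the right side is
\[
 \frac23+\frac1{9W}+\frac{1-\ln2}{27W^2}
 +\frac{15-2\pi^2-45\ln2+24\ln^22}{972W^3}.
\]
This is the known third order result \cite{BHS,HJW}. Neither it nor the
dispersion relations were used as input.

\section{Summary and outlook}\label{sec:sum}

We have derived the complete third order stress-energy tensor of the fluids
dual to the D1, D2, D3 and D4-branes and to AdS black branes. It raises the
result of \cite{Wu} by one order and allows a curved world-volume. For the
$\mathcal N=4$ plasma it supplies the third order terms left undetermined in
\cite{GK}. The comparisons above test $c_1,\dots,c_4$ and $c_6+c_8$. The
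remaining coefficients rest on the derivation alone.

Two questions are left open. The Haack-Yarom relation survives the addition of
bulk matter \cite{HY2}, and one may ask whether \eqref{rel} and the absence of
\eqref{absent} do too. Also, \eqref{rr}--\eqref{ij} are exact, so they can be
used at fourth order, where the commutators dropped in Section~\ref{sec:2}
begin to contribute.

\appendix
\section{The Ricci tensor of the bulk metric}\label{app}

For the metric \eqref{metric} use the frame $L=\partial_r$,
$N=\partial_0+\frac12U\partial_r$ and $E_i$. Its nonzero products are
$L\cdot N=1$ and $E_i\cdot E_j=G_{ij}$. In this appendix $\nabla$ is the bulk
connection and all contractions use $G^{ij}$. From \eqref{comm},
\begin{gather*}
 [L,N]=\tfrac12U'L,\qquad [L,E_i]=V_i'L,\\
 [N,E_i]=a_iN+Z_iL,\qquad [E_i,E_j]=2\Omega_{ij}N+2Y_{ij}L,
\end{gather*}
where $Z_i=NV_i-\frac12(E_i+a_i)U$. Put $K=\frac12G'$ and
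$\tilde K=\frac12NG$, so that $B=K-\Omega$, and put $\tilde B=\tilde K-Y$. The
Koszul formula gives
\begin{align*}
 \nabla_LL&=0, & \nabla_NL&=-\alpha^{+i}E_i-\tfrac12U'L,\\
 \nabla_LN&=-\alpha^{+i}E_i, & \nabla_NN&=\tfrac12U'N-Z^iE_i,\\
 \nabla_LE_i&=B_i{}^jE_j+\alpha^+_iL, &
 \nabla_NE_i&=\tilde B_i{}^jE_j+\alpha^+_iN+Z_iL,\\
 \nabla_iL&=B_i{}^jE_j+\alpha^-_iL, &
 \nabla_iN&=\tilde B_i{}^jE_j-\alpha^-_iN,\\
 \nabla_iE_j&=\hat\Gamma^l_{ij}E_l-B_{ij}N-\tilde B_{ij}L .
\end{align*}

The component $\mathrm{Ric}(X_1,X_2)$ is the sum, over frame vectors $X$, of
the $X$ component of $([\nabla_X,\nabla_{X_1}]-\nabla_{[X,X_1]})X_2$. For
$\mathrm{Ric}(L,L)$ only $X=E_l$ contributes. It gives $-(\tr B)'-\tr B^2$,
which is \eqref{rr}.

For $\mathrm{Ric}(E_i,L)$ the contributions are
\begin{align*}
 X=E_l:&\quad \hat\nabla_jB_i{}^j-E_i\tr B+\alpha^-_i\tr B
    -B_i{}^j\alpha^-_j-2\Omega_{ij}\alpha^{+j},\\
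 X=L:&\quad (\alpha^-_i)'+B_i{}^j\alpha^+_j .
\end{align*}
Their sum is \eqref{ri}.

For $\mathrm{Ric}(E_i,E_j)$, with symmetrization in $i,j$ understood, they are
\begin{align*}
 X=E_l:&\quad \hat R-B\tr\tilde B-\tilde B\tr B+\tilde BB+B\tilde B
    -2\tilde B\Omega-2BY,\\
 X=L:&\quad -\tilde B'+\tilde BB^T-\hat\nabla\alpha^+-\alpha^+\alpha^+,\\
 X=N:&\quad -NB-\tfrac12U'B+B\tilde B^T-\hat\nabla\alpha^+-\alpha^+\alpha^+ .
\end{align*}
The matrix products add up to $2(\tilde BB+B\tilde B)$, whose symmetric part is
$2\{K,\tilde K\}+2\{\Omega,Y\}$. Also $NK+\frac12U'K=\tilde K'$. Hence
\begin{align}
 \mathrm{Ric}(E_i,E_j)=\big[&\hat R-2\tilde K'-K\tr\tilde K-\tilde K\tr K
   +2\{K,\tilde K\}\notag\\
 &+2\{\Omega,Y\}-2\hat\nabla\alpha^+-2\alpha^+\alpha^+\big]_{ij}.
\end{align}
Set this equal to $-DG_{ij}$ and multiply by $G^{-1}$. The identities
\[
 G^{-1}\tilde K=\tfrac12Uk+q,\qquad \partial_0k=q'+2[k,q],\qquad
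 \tr k=\rho'/\rho,\qquad \tr q=\partial_0\rho/\rho
\]
then give \eqref{ij}.

\end{document}
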